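\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Con}{Con}
\def\vF{\mathbb{F}}
\def\vZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{The Tsfasman--Vl\u{a}du\c{t}--Zink bound for locally recoverable codes with arbitrary locality and hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

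\begin{abstract}
We construct long locally recoverable codes with any prescribed locality $r$ over any non-prime finite field $\vF_q$. Their asymptotic rate $R$ and relative distance $\delta$ satisfy $R\geq \frac{r}{r+1}(1-\delta-\eps_q)$. Here $\eps_q$ is the same loss as for algebraic geometry codes without locality: it equals $1/(\sqrt q-1)$ for square $q$, and it is given by the bound of Bassa, Beelen, Garcia and Stichtenoth otherwise. Bounds of this shape were known only for square $q$, for $r+1$ dividing $\sqrt q+1$ or $q-\sqrt q$, and with a larger loss. We prove the analogous bound, up to a term $O(1/q)$, for every fixed hierarchy of locality sets of any depth. For all but finitely many non-prime $q$, our codes beat the Gilbert--Varshamov bound for locally recoverable codes for every $r$. They are cut out by trace conditions on explicit curves that have many rational points and an automorphism of any prescribed order.
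\end{abstract}

\section{Introduction}\label{sec:intro}

In a locally recoverable code (LRC), an erased symbol can be rebuilt from a few other symbols \cite{GHSY,TB}. A code with hierarchical locality (HLRC) has several nested levels of locality sets, and a larger set is consulted only when a smaller one has suffered too many erasures \cite{SAK,BBV,DMP}.

The algebraic constructions of these codes take as locality sets the totally split fibres of a map of curves. Maps with many such fibres usually come from automorphisms, and this ties the size of the locality sets to the arithmetic of $q$. Dukes, Micheli and Pallozzi Lavorante \cite{DMP}, building on \cite{Mic}, removed these arithmetic restrictions for a class of optimal two-level codes of length at most $q$. In this paper we remove them for codes of unbounded length over a fixed non-prime field.

\subsection{Definitions}
A linear code \emph{tolerates $\lambda$ erasures} on a set $B$ of coordinates if its restriction to $B$ has no nonzero word of weight at most $\lambda$.

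\begin{definition}
A \emph{hierarchy} is a list $\cH=(N_1,\lambda_1;\dots;N_h,\lambda_h)$ of positive integers with $\lambda_1<\dots<\lambda_h$, with $\lambda_i<N_i$, and with $N_i$ a proper divisor of $N_{i+1}$ for $i<h$. We put $N=N_h$, $N_0=1$ and $\lambda_0=0$. An \emph{$\cH$-code} is a linear code such that
\begin{itemize}
\item for each $i$, the coordinates are partitioned into \emph{blocks of level $i$}, each of size $N_i$,
\item each block of level $i$ is a union of blocks of level $i-1$, and
\item the code tolerates $\lambda_i$ erasures on each block of level $i$.
\end{itemize}
For $0<\delta<1$, we write $R_q(\cH,\delta)$ for the upper limit, as $n\to\infty$, of the largest rate of an $\cH$-code over $\vF_q$ of length $n$ and minimum distance at least $\delta n$.
\end{definition}

The hierarchy $(r+1,1)$ gives LRCs with locality $r$, and in this case we write $R_q(r,\delta)$. The codes of \cite{DMP} have hierarchy $(b+1,1;a+\lambda,\lambda)$ with $\lambda\leq b$. The \emph{local rate} $\rho$ of $\cH$ is the largest rate of an $\cH$-code of length $N$ over a large field. We compute it in Section \ref{sec:singleton}.

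Throughout the paper $q=p^\nu$ with $p$ prime and $\nu\geq2$, and
\[
\mu=\lfloor \nu/2\rfloor,\qquad q_0=p^{\mu},\qquad q_1=q/q_0,\qquad
\eps_q=\frac12\left(\frac1{q_0-1}+\frac1{q_1-1}\right).
\]
In particular $\eps_q=1/(\sqrt q-1)$ when $q$ is a square.

\subsection{Motivation}
Suppose that the field is fixed, the number of nodes grows, and a constant fraction of failures must be tolerated. The Singleton bound can then no longer be attained, and the question is how closely it can be approached. Without locality, random codes lose a term of order $1/\log q$, while algebraic geometry codes reach
\begin{equation}\label{eq:tvz}
R\geq 1-\delta-\eps_q .
\end{equation}
This is the Tsfasman--Vl\u{a}du\c{t}--Zink bound for square $q$ \cite{TVZ,Iha}, and it follows from \cite{BBGS} for the other non-prime $q$.

With locality $r$, the Singleton bound becomes $R\leq\frac r{r+1}(1-\delta)$. The natural analogue of \eqref{eq:tvz} is therefore $R\geq\frac r{r+1}(1-\delta-\eps_q)$. Bounds in this direction were obtained in \cite{BTV,LMX,MX}, and for two-level hierarchies in \cite{BBV}. Each of them either restricts the locality in terms of $q$, or stays at a distance from the Singleton bound that does not tend to $0$ as $q$ grows (see Subsection \ref{sec:comparison}).

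\subsection{Our contribution}
We prove the analogue of \eqref{eq:tvz} with no condition relating $r$ to $q$.

\begin{theorem}\label{th:lrc}
For every non-prime prime power $q$, every $r\geq1$ and every $0<\delta<1$,
\[
R_q(r,\delta)\geq \frac r{r+1}\,(1-\delta-\eps_q).
\]
More generally, let $C_0$ be any cyclic $[N,\kappa]$ code over $\vF_q$ with $N\geq2$. Then there are linear subcodes of $C_0\times\dots\times C_0$ of length $n\to\infty$, minimum distance at least $\delta n$, and rate at least $\frac\kappa N(1-\delta-\eps_q)-o(1)$.
\end{theorem}

A hierarchy need not admit a cyclic local code of rate $\rho$ over $\vF_q$. The second theorem does not require one.

\begin{theorem}\label{th:hlrc}
Let $\cH$ be a hierarchy with local rate $\rho$, and let $q$ be a non-prime prime power. Put
\[
\beta=\frac1q\binom N2\quad\text{if }\lambda_h\leq N_1,\qquad\qquad
\beta=\frac h{q-1}\sum_{t=1}^{\lambda_h}\binom Nt\quad\text{otherwise}.
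\]
If $\beta<1$, then for every $0<\delta<1$,
\[
\rho(1-\delta)\ \geq\ R_q(\cH,\delta)\ \geq\ \rho(1-\delta)-\frac1{1-\beta}\left(\rho\,\eps_q+\frac{2N}{q-q_0}\right).
\]
In particular, for fixed $\cH$ we have $R_q(\cH,\delta)\geq\rho(1-\delta-\eps_q)-O(1/q)$.
\end{theorem}

These results do not determine the exact distance to the Singleton bound, which is unknown even without locality. Letting $r\to\infty$ shows that a constant smaller than $\eps_q$ in Theorem \ref{th:lrc} would improve \eqref{eq:tvz} itself. Over prime fields we obtain only nonlinear codes (Remark \ref{rem:alphabet}).

\emph{Structure of the paper:}
\begin{itemize}
\item In Section \ref{sec:singleton} we compute $\rho$, prove the upper bound in Theorem \ref{th:hlrc}, and describe local codes of rate $\rho$.
\item In Section \ref{sec:construction} we construct codes from any cyclic extension of function fields, and compare the resulting bounds with earlier ones.
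\item In Section \ref{sec:existence} we construct suitable cyclic extensions of every degree and prove the two theorems.
\item In Section \ref{sec:practical} we evaluate the bounds for some concrete parameters.
\end{itemize}

\section{A Singleton bound for arbitrary hierarchies}\label{sec:singleton}

\subsection{The bound}
Define functions $\phi_i\colon\vZ\to\vZ$ and integers $k_i$ as follows. Put $\phi_0(t)=t$ and $k_0=1$. For $1\leq i\leq h$, put
\begin{equation}\label{eq:phi}
k_i=\phi_{i-1}(N_i-\lambda_i),\qquad
\phi_i(aN_i+t)=ak_i+\min\{k_i,\phi_{i-1}(t)\}\quad(a\in\vZ,\ 0\leq t<N_i).
\end{equation}
By induction, $\phi_i$ is nondecreasing, $\phi_i(0)=0$, $\phi_i(t+N_i)=\phi_i(t)+k_i$, and \eqref{eq:phi} also holds for $t=N_i$.

\begin{lemma}\label{lm:subadd}
We have $\phi_i(s+t)\leq\phi_i(s)+\phi_i(t)$ for all $s,t\in\vZ$.
\end{lemma}
\begin{IEEEproof}
We use induction on $i$, and we may assume that $0\leq s,t<N_i$. If $s+t\leq N_i$, the claim follows at once from \eqref{eq:phi} and the claim for $\phi_{i-1}$. Otherwise $\phi_i(s+t)=k_i+\phi_i(s+t-N_i)$. If $\phi_i(s)$ or $\phi_i(t)$ equals $k_i$, we conclude by monotonicity. If neither does, then
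\[
\phi_i(s)+\phi_i(t)=\phi_{i-1}(s)+\phi_{i-1}(t)\geq\phi_{i-1}(s+t)=\phi_{i-1}(N_i)+\phi_{i-1}(s+t-N_i),
\]
and this is at least $k_i+\phi_i(s+t-N_i)$.
\end{IEEEproof}

The next statement comes from the usual rank argument, as in \cite{GHSY,SAK,DMP}. For the hierarchies treated in \cite{DMP}, it is a reformulation of the bound proved there.

\begin{proposition}\label{pr:singleton}
Every $[n,k,d]$ $\cH$-code satisfies $k\leq\phi_h(n-d+1)$. Hence $R_q(\cH,\delta)\leq\frac{k_h}N(1-\delta)$.
\end{proposition}
\begin{IEEEproof}
Order the columns of a generator matrix so that all blocks are intervals. We claim that $t$ consecutive columns, starting at the beginning of a block of level $i$, have rank at most $\phi_i(t)$. This is clear for $i=0$. A block of level $i$ is spanned by its first $N_i-\lambda_i$ columns, so by induction it has rank at most $k_i$. The claim now follows from \eqref{eq:phi}. Finally, the first $n-d+1$ columns have rank $k$.
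\end{IEEEproof}

\subsection{Local codes of maximal dimension}
Put $c_i=\phi_{i-1}(N_i)-k_i\geq0$. Then $k_i/N_i=k_{i-1}/N_{i-1}-c_i/N_i$, so
\begin{equation}\label{eq:count}
\sum_{i=1}^h c_i\,\frac N{N_i}=N-k_h.
\end{equation}
Let $\Omega$ be a set of size $N$ with nested partitions into blocks of sizes $N_1,\dots,N_h$. Let $w=(w_{i,j})$ be a family of vectors in $\vF_q^\Omega$, with $1\leq i\leq h$ and $1\leq j\leq c_i$. We denote by $C(w)\subseteq\vF_q^\Omega$ the code defined by the equations
\begin{equation}\label{eq:local}
\sum_{\omega\in B}w_{i,j}(\omega)\,y(\omega)=0\qquad\text{for all $i,j$ and all blocks $B$ of level $i$.}
\end{equation}
By \eqref{eq:count}, it has dimension at least $k_h$. We call $w$ \emph{good} if $C(w)$ is an $\cH$-code with respect to the given partitions.

\begin{lemma}\label{lm:good}
\begin{enumerate}
\item[(a)] If the $w_{i,j}$ are independent and uniformly random, then $w$ fails to be good with probability at most $\frac h{q-1}\sum_{t=1}^{\lambda_h}\binom Nt$.
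\item[(b)] Suppose that $\lambda_h\leq N_1$. Then $c_i=\lambda_i-\lambda_{i-1}$. If $x\in\vF_q^\Omega$ has distinct entries, then the coordinatewise powers $w_{i,j}=x^{\lambda_{i-1}+j-1}$ form a good family.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $\psi_i(t)=-\phi_i(-t)$. This function is superadditive by Lemma \ref{lm:subadd}. From \eqref{eq:phi} we get
\begin{equation}\label{eq:psi}
c_i=\psi_{i-1}(\lambda_i),\qquad \psi_i(t)=\max\{0,\psi_{i-1}(t)-c_i\}\quad(0\leq t\leq N_i).
\end{equation}
In particular $\psi_i(\lambda_i)=0$.

(a) Let $C_i$ be the code defined by the equations \eqref{eq:local} of level at most $i$. It is a direct sum of codes on the blocks of level $i$. Let $C_i[S]$ be its subcode supported in $S$. We show by induction on $i$ that, outside an event of the stated probability,
\[
\dim C_i[S]\leq\psi_i(|S|)\qquad\text{whenever }|S|\leq\lambda_h .
\]
This is clear for $i=0$. For $i\geq1$, by superadditivity it suffices to treat nonempty sets $S$ inside one block of level $i$. Given the vectors of lower level, the $c_i$ new equations on this block are independent uniform linear forms on $C_{i-1}[S]$. A uniformly random matrix over $\vF_q$ fails to have maximal rank with probability less than $\sum_{j\geq1}q^{-j}=1/(q-1)$. If the rank is maximal, the required inequality follows from \eqref{eq:psi}. A union bound over the pairs $(i,S)$ completes the induction. The case $|S|=\lambda_i$ shows that $C_i$, and hence its subcode $C(w)$, tolerates $\lambda_i$ erasures on every block of level $i$.

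(b) By induction, \eqref{eq:psi} gives $c_i=\lambda_i-\lambda_{i-1}$ and $\psi_i(t)=\max\{0,t-\lambda_i\}$ for $0\leq t\leq N_1$. Let $B$ be a block of level $i$. Adding up the equations of the blocks contained in $B$, we see that the restriction of $C(w)$ to $B$ is orthogonal to $x^0,\dots,x^{\lambda_i-1}$. Any $\lambda_i$ columns of this Vandermonde matrix are independent.
\end{IEEEproof}

Proposition \ref{pr:singleton} and Lemma \ref{lm:good} show that $\rho=k_h/N$. This proves the upper bound in Theorem \ref{th:hlrc}.

\section{Construction of HLRCs from traces in cyclic extensions}\label{sec:construction}

We use the notation of \cite{Sti}. In this section $F/E$ is a cyclic extension of degree $N$ of function fields with full constant field $\vF_q$. We write $G$ for its Galois group, $g_F$ and $g_E$ for the genera, and $\mathfrak d$ for the degree of the different. The Hurwitz formula reads
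\begin{equation}\label{eq:hurwitz}
g_F-1=N(g_E-1)+\mathfrak d/2 .
\end{equation}

\subsection{The main tool}
Fix an effective $G$-invariant divisor $M$ of $F$. Let $G$ act on the space $F^{N}$ of vectors indexed by $G$ by the rule $(\tau a)_\sigma=\tau(a_{\tau^{-1}\sigma})$.

\begin{definition}
A \emph{system of checks} is a $G$-stable set $\cA\subseteq F^{N}$ of vectors with entries in $\cL(M)$. Its \emph{corank} is $N$ minus its rank over $F$. Its \emph{solution space} is the $E$-vector space
\[
\cV=\Big\{f\in F:\ \sum_{\sigma\in G}a_\sigma\,\sigma(f)=0\ \text{ for all }a\in\cA\Big\}.
\]
\end{definition}

\begin{lemma}\label{lm:dim}
Let $\cA$ be a system of checks of corank $\kappa$. For every divisor $D$ of $E$,
\[
\dim_{\vF_q}\big(\cV\cap\cL(\Con_{F/E}D)\big)\geq\kappa(\deg D+1-g_E)-\mathfrak d/2-\deg M .
\]
\end{lemma}
\begin{IEEEproof}
Identify $F\otimes_EF$ with $F^{N}$ by $c\otimes f\mapsto(c\,\sigma(f))_\sigma$. The subspace $U\subseteq F^{N}$ orthogonal to $\cA$ is stable under the semilinear action of $G$. The fixed vectors of this action are the vectors $(\sigma(f))_\sigma$ with $f\in F$. By Galois descent, $U=F\otimes_E\cV$, so $\dim_E\cV=\kappa$.

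Let $\pi\colon X\to Y$ be the map of smooth projective curves corresponding to $F/E$. Let $\cK\subseteq\pi_*\cO_X$ be the subsheaf of sections that lie in $\cV$. The quotient $\cQ=\pi_*\cO_X/\cK$ is torsion-free, hence a vector bundle of rank $N-\kappa$.

Each $a\in\cA$ defines an $\cO_Y$-linear map $\pi_*\cO_X\to\pi_*\cO_X(M)$, namely $f\mapsto\sum a_\sigma\sigma(f)$. It vanishes on $\cK$, so by adjunction it gives a map $\pi^*\cQ\to\cO_X(M)$. On the generic fibre $F^{N}/U$ of $\pi^*\cQ$, this map is the pairing with $a$. Therefore $N-\kappa$ independent checks give an injection $\pi^*\cQ\to\cO_X(M)^{N-\kappa}$ between bundles of the same rank. Comparing degrees, we get $N\deg\cQ\leq(N-\kappa)\deg M$, and so $\deg\cQ\leq\deg M$.

The space in the statement is $H^0(Y,\cK(D))$. Its dimension is at least the Euler characteristic of $\cK(D)$, which by Riemann--Roch equals
\[
(N\deg D+1-g_F)-\deg\cQ-(N-\kappa)(\deg D+1-g_E).
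\]
The lemma now follows from \eqref{eq:hurwitz}.
\end{IEEEproof}

\subsection{The construction}
\begin{construction}\label{con:code}
Let $\cA$ be a system of checks and let $0<\delta<1$. Choose $\ell\geq1$ rational places of $E$ that are totally split in $F$ and do not lie below the support of $M$. Let $\mathcal P$ be the set of the $n=N\ell$ places of $F$ above them. Let $D$ be a divisor of $E$ of degree $\lfloor(1-\delta)\ell\rfloor$ whose support avoids the chosen places; it exists by weak approximation. Define
\[
\mathcal C=\big\{(f(P))_{P\in\mathcal P}:\ f\in\cV\cap\cL(\Con_{F/E}D)\big\}.
\]
\end{construction}

\subsection{Locality}\label{sec:locality}
The set $\mathcal P$ is a union of $\ell$ fibres. In each fibre choose a place $P$, and label the fibre by $G$ through $P_\sigma=\sigma^{-1}(P)$. Since $f(P_\sigma)=(\sigma f)(P)$, the restriction $y=(f(P_\sigma))_\sigma$ of a codeword satisfies
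\begin{equation}\label{eq:fibre}
\sum_{\sigma\in G}a_\sigma(P)\,y_\sigma=0\qquad\text{for all }a\in\cA.
\end{equation}
We use two kinds of systems.

\emph{Constant checks.} Let $C_0$ be a cyclic $[N,\kappa]$ code, with coordinates indexed by $G$. Take $M=0$ and $\cA=C_0^\perp$. This is a system of checks of corank $\kappa$, and by \eqref{eq:fibre} the restriction of $\mathcal C$ to every fibre lies in $C_0$. If $C_0$ is the single parity check code, then $\cV$ is the kernel of $\Tr_{F/E}$ and $\mathcal C$ has locality $N-1$.

\emph{Nested traces.} Let $\cH$ be a hierarchy with $N_h=N$, and let $G_i$ be the subgroup of $G$ of order $N_i$. Take the cosets of $G_i$ as the blocks of level $i$ in $\Omega=G$. Choose functions $w_{i,j}\in\cL(M)$ for $1\leq i\leq h$ and $1\leq j\leq c_i$. For each $i,j$ and each coset $B$ of $G_i$, include in $\cA$ the vector with
\[
a_\sigma=\sigma(w_{i,j})\ \text{ for }\sigma\in B,\qquad a_\sigma=0\ \text{ for }\sigma\notin B .
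\]
An element $\tau\in G$ sends this vector to the one attached to $\tau B$. Thus $\cA$ is a system of checks, and by \eqref{eq:count} its corank is at least $k_h$. If $E_i$ is the fixed field of $G_i$, then $\cV$ is defined by the conditions $\Tr_{F/E_i}(w_{i,j}f)=0$.

On a fibre, \eqref{eq:fibre} is the system \eqref{eq:local} for the vectors $(w_{i,j}(P_\sigma))_\sigma$. We call the fibre \emph{good} if this family of vectors is good. If all the chosen fibres are good, then $\mathcal C$ is an $\cH$-code.

\subsection{Parameters of the code}
\begin{proposition}\label{pr:param}
Suppose that $\cA$ has corank at least $\kappa\geq 0$. Then $\mathcal C$ has minimum distance at least $\delta n$ and dimension
\[
k\geq\frac\kappa N\big((1-\delta)n-(g_F-1)\big)-\mathfrak d/2-\deg M-N .
\]
\end{proposition}
\begin{IEEEproof}
A nonzero $f\in\cL(\Con_{F/E}D)$ has at most $N\deg D\leq(1-\delta)n$ zeros in $\mathcal P$. This gives the distance and shows that the evaluation map is injective. By \eqref{eq:hurwitz},
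\[
\deg D+1-g_E\geq(1-\delta)\ell-g_E\geq\frac{(1-\delta)n-(g_F-1)}N-1 .
\]
If the numerator on the right is negative, there is nothing to prove. Otherwise the bound follows from Lemma \ref{lm:dim}.
\end{IEEEproof}

To obtain the two theorems we therefore need cyclic extensions of any given degree with $(g_F-1)/n$ close to $\eps_q$, and with $\mathfrak d$ and $\deg M$ small compared with $n$. These are constructed in Section \ref{sec:existence}.

\subsection{Comparison with earlier asymptotic bounds}\label{sec:comparison}
The use of fibres of a covering of curves as locality sets is due to Barg, Tamo and Vl\u{a}du\c{t} \cite{BTV}, and for hierarchies to Ballentine, Barg and Vl\u{a}du\c{t} \cite{BBV}. For square $q$, the Garcia--Stichtenoth towers give $R\geq\frac r{r+1}(1-\delta-\eps)$ in the following cases.
\begin{itemize}
\item For $r=\sqrt q-1$, with $\eps=\frac3{\sqrt q+1}$ \cite{BTV}.
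\item For $r+1$ dividing $\sqrt q+1$, with $\eps=\frac{\sqrt q+r}{q-1}$ \cite{BTV}.
\item For $r+1=ap^v$ a divisor of $q-\sqrt q$ such that $a$ divides $\gcd(p^v-1,\sqrt q-1)$, with $\eps=\frac{\sqrt q+r-1}{q-\sqrt q}$ \cite{LMX}.
\end{itemize}
For $r\geq2$, each of these values is strictly larger than $\eps_q$. The asymptotic two-level codes of \cite{BBV} also come from curves related to these towers, so they need a square $q$ and block sizes that occur there.

For arbitrary $r$ and non-prime $q$, Ma and Xing \cite[Corollary 1.2]{MX} proved $R\geq\frac r{r+1}(1-\eps_q)-\delta$. This stays at least $\delta/(r+1)$ below the Singleton bound, however large $q$ is. Theorem \ref{th:lrc} improves it by exactly $\delta/(r+1)$.

The codes of \cite{BTV} are spanned by products $fx^j$ with $f\in E$, $j<r$, and $x$ a generator of $F/E$. The degree of $x$ is then paid for in the distance. The kernel of the trace needs no such generator, and so this term disappears. For square $q$, no choice of curves can improve further on the designed parameters of \cite{BTV}. Indeed, with $\ell$ fibres they satisfy $k/n\leq\frac r{r+1}\big(1-d/n-(g_E-1)/\ell\big)$, and $\liminf g_E/\ell\geq\eps_q$ by the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV}.

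Finally, the Gilbert--Varshamov bound for LRCs \cite{TBF} is
\[
R_{\mathrm{GV}}(r,\delta)=\frac r{r+1}-\min_{0<s\leq1}\Big\{\frac{\log_qW(s)}{r+1}-\delta\log_qs\Big\},
\]
where $W(s)=\frac1q\big((1+(q-1)s)^{r+1}+(q-1)(1-s)^{r+1}\big)$ is the weight enumerator of the single parity check code. For large $q$, it was known to be exceeded for some of the special localities above, and for $r\geq c\log_2q$ with $c>1$ \cite[Proposition 1.3]{MX}.

\begin{corollary}
Suppose that $\eps_q\leq\frac1{2(\log_2q)^2}$, which holds for all but finitely many non-prime prime powers $q$. Then for every $r\geq1$ we have $R_q(r,\delta)>R_{\mathrm{GV}}(r,\delta)$ on a nonempty open interval of values of $\delta$.
\end{corollary}
\begin{IEEEproof}
The finiteness claim follows from $\eps_q\leq1/(q^{1/3}-1)$. Put $N=r+1$, $s_0=q^{-r/N}$ and $\delta_0=s_0W'(s_0)/(NW(s_0))$. Since $\log W$ is a strictly convex function of $\log s$, we have $0<\delta_0<1-1/q$, and for $\delta=\delta_0$ the minimum is attained at $s_0$. Hence
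\[
R_{\mathrm{GV}}(r,\delta_0)=\frac r{r+1}\Big(1-\delta_0-\frac{\log_qW(s_0)}r\Big).
\]
If $N<\log_2q$, we use $W(s_0)\geq1+(q^r-1)s_0^N\geq3/2$. If $N\geq\log_2q$, we use $W(s_0)\geq(q^{-1/N}+1-1/q)^N\geq(5/4)^N$. In both cases $\frac1r\log_qW(s_0)>\frac1{2(\log_2q)^2}$. We conclude by Theorem \ref{th:lrc} and continuity.
\end{IEEEproof}

\subsection{Toy example}
Let $\cH=(3,1;6,2)$. Then $k_1=2$, $k_2=3$ and $c_1=c_2=1$. Take $w_{1,1}=1$ and $w_{2,1}=x$. On a fibre where $x$ takes the values $x_1,\dots,x_6$, the local code has parity check matrix
\[
\begin{pmatrix}
1&1&1&0&0&0\\
0&0&0&1&1&1\\
x_1&x_2&x_3&x_4&x_5&x_6
\end{pmatrix},
\]
and the fibre is good if these values are distinct.

The construction makes sense over any finite field, so take $F=\vF_{19}(x)$ and $E=\vF_{19}(x^6)$. The first trace condition excludes the monomials $x^j$ with $3\mid j$, and the second excludes those with $j\equiv5\pmod6$. The polynomials of degree at most $10$ in $\cV$ therefore have basis $x\cdot\{1,x,x^3,x^6,x^7,x^9\}$. Evaluating on $\vF_{19}^*$ gives, up to a scaling of the coordinates, the $[18,6,9]$ code of \cite{DMP}. In this sense, nested traces extend the nested expansions of \cite{DMP} to curves of any genus.

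\section{Existence of cyclic extensions with many totally split places}\label{sec:existence}

\subsection{Background on Galois theory}
We use the following facts from \cite[Chapters 3 and 4]{Sti}. Let $F/E$ be a Galois extension of global function fields and let $P$ be a place of $F$. If the inertia group of $P$ is trivial, then its decomposition group is cyclic, of order equal to the relative degree of $P$. For $\sigma\neq1$, put
\[
i_P(\sigma)=\min\{v_P(\sigma a-a):a\in\cO_P\}\ \text{ if }\sigma P=P,\qquad i_P(\sigma)=0\ \text{ otherwise}.
\]
Hilbert's formula says that the different exponent of $P$ is $\sum_{\sigma\neq1}i_P(\sigma)$. Finally, let $F/\vF_q(u)$ be separable with full constant field $\vF_q$. Then the divisor of $du$ has degree $2g_F-2$. Its coefficient at $P$ is $v_P(du/dt)$, where $t$ is a uniformizer at $P$. This coefficient is zero if $P$ is unramified and is not a pole of $u$.

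\begin{lemma}\label{lm:different}
Let $F/E$ be Galois of degree $N$, and let $M_0$ be an effective Galois-invariant divisor of $F$. Suppose that every $\sigma\neq1$ moves some element of $\cL(M_0)$. Then $\mathfrak d\leq2(N-1)\deg M_0$.
\end{lemma}
\begin{IEEEproof}
Fix $\sigma\neq1$ and $x\in\cL(M_0)$ with $\sigma x\neq x$. The divisor $(\sigma x-x)+(x)_\infty+(\sigma x)_\infty$ is effective, of degree at most $2\deg M_0$. At a place $P$ fixed by $\sigma$, its coefficient is $v_P(\sigma x-x)$ if $x\in\cO_P$, and $v_P(\sigma(x^{-1})-x^{-1})$ otherwise. In both cases it is at least $i_P(\sigma)$. Now sum over $\sigma$ and apply Hilbert's formula.
\end{IEEEproof}

\subsection{The fields $F_m$ and their totally split places}
For $m\geq1$, consider the following system over $\vF_q(u)$:
\begin{equation}\label{eq:system}
x_i^q-x_i=u\,(x_{i+\nu-\mu}-x_{i-\mu})^{q_0},\qquad i\in\vZ/m\nu\vZ .
\end{equation}
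Its solutions over an algebraic closure of $\vF_q(u)$ form an additive group $\Lambda$. We call the entries of the vectors in $\Lambda$ \emph{coordinates}. Let $F_m$ be the field generated over $\vF_q(u)$ by all the coordinates, and let $n_m=[F_m:\vF_q(u)]$.

\begin{theorem}\label{th:fields}
The extension $F_m/\vF_q(u)$ is finite and Galois, and the following hold.
\begin{enumerate}
\item[(i)] It is unramified outside $u=\infty$, and the place $u=0$ is totally split. In particular, the full constant field of $F_m$ is $\vF_q$.
\item[(ii)] Its Galois group has an element of order $m$.
\item[(iii)] There is an effective Galois-invariant divisor $M_0$, supported above $u=\infty$ and of degree at most $n_m/(q-q_0)$, such that $\cL(M_0)$ contains all the coordinates. The coordinates separate the places above $u=0$.
\item[(iv)] The genus of $F_m$ satisfies $g_{F_m}-1<\eps_q\,n_m$.
\end{enumerate}
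\end{theorem}

\begin{remark}
Galois towers with the ratio given by (i) and (iv) are known \cite{Sti06,BBGSgal}, and \eqref{eq:system} is modelled on the torsion equations of the Drinfeld modules behind \cite{BBGS}. For square $q$, automorphisms of every order can also be found on Drinfeld modular curves. What we need is to have (ii) and (iii) together with this ratio, for all non-prime $q$. Our proof of (iv) bounds ramification through the radius of a disc over which the covering splits. This idea goes back to Fontaine \cite{Fon} and to Abbes and Saito \cite{AS}; the argument below does not use their results.
\end{remark}

\begin{IEEEproof}[Proof of (i)--(iii)]
Give $u$ any value in an extension field of $\vF_q$. Since $q_0<q$, the leading monomials of \eqref{eq:system} are the pairwise coprime monomials $x_i^q$. The system therefore defines an algebra of dimension $q^{m\nu}$. Since $p\mid q_0$, its Jacobian matrix is $-I$. Hence it has exactly $q^{m\nu}$ solutions over an algebraic closure, and they are all separable. In particular $F_m/\vF_q(u)$ is finite and Galois, and its Galois group acts faithfully on $\Lambda$.

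Let $P$ be a place of $F_m$, with absolute value $|\cdot|$, and let $x\in\Lambda$. If $T=\max_i|x_i|$ exceeds $1$, then \eqref{eq:system} gives $T^q\leq|u|T^{q_0}$. Thus in all cases
\begin{equation}\label{eq:size}
\max_i|x_i|\leq\max\{1,|u|\}^{1/(q-q_0)} .
\end{equation}

Suppose that $P$ is not a pole of $u$. By \eqref{eq:size}, the solutions can be reduced modulo $P$. If $0<T<1$, then \eqref{eq:system} gives $T\leq T^{q_0}$, which is impossible. So reduction is injective on $\Lambda$. By counting, it is a bijection onto the set of all solutions of the reduced system.

An element of the inertia group of $P$ fixes all the reduced solutions, so it is trivial. If $P$ lies above $u=0$, the reduced solutions are the vectors with entries in $\vF_q$. They are fixed by the whole decomposition group, which is therefore trivial. This proves (i).

Let $P$ lie above $u=1$, and let $\alpha$ generate $\vF_{q^m}$ over $\vF_q$. The elements $x_i=\alpha^{p^i}$ are well defined for $i\in\vZ/m\nu\vZ$, and
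\[
x_i^q-x_i=x_{i+\nu}-x_i=(x_{i+\nu-\mu}-x_{i-\mu})^{q_0}.
\]
So they solve the reduced system, and $\alpha$ lies in the residue field of $P$. The decomposition group of $P$ is therefore cyclic of order divisible by $m$. This proves (ii).

Let $e$ be the ramification index of $u=\infty$, and put $M_0=\sum_{P\mid\infty}\lfloor e/(q-q_0)\rfloor P$. Its degree is at most $n_m/(q-q_0)$, and by \eqref{eq:size} all the coordinates lie in $\cL(M_0)$. Two distinct places above $u=0$ have the form $P$ and $\sigma^{-1}P$ with $\sigma\neq1$. Choose $x\in\Lambda$ with $\sigma x\neq x$. Since reduction is injective, $x(\sigma^{-1}P)=(\sigma x)(P)\neq x(P)$. This proves (iii).
\end{IEEEproof}

\subsection{The genus of $F_m$}
\begin{IEEEproof}[Proof of (iv)]
Write $F=F_m$. Since $F/\vF_q(u)$ is separable, Hensel's lemma gives an $\vF_q$-algebra homomorphism $\theta\colon F\to F[[z]]$ with $\theta(u)=u+z$ and $\theta(f)\equiv f\pmod z$. The coefficient of $z$ is a derivation sending $u$ to $1$, so
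\[
\theta(f)=f+\frac{df}{du}\,z+\cdots .
\]
Fix a pole $P$ of $u$, with absolute value $|\cdot|$ and ramification index $e$. Put
\[
\xi=|u|^{-2\eps_q},\qquad\eta=|u|^{-1/(q_0-1)},\qquad
\Big\|\sum_jf_jz^j\Big\|=\sup_j|f_j|\,\xi^j .
\]
The series of finite norm form a ring. The norm is multiplicative on this ring, because it is the increasing limit of the Gauss norms of radii smaller than $\xi$.

\emph{Step 1: the images of the coordinates under $\theta$ have finite norm.}
Write $(Lx)_i=x_{i+\nu-\mu}-x_{i-\mu}$. Let $x\in\Lambda$ and $y=\theta(x)-x$. Applying $\theta$ to \eqref{eq:system} and subtracting \eqref{eq:system}, we find that $y=\Phi(y)$, where
\[
\Phi(y)_i=y_i^q-(u+z)(Ly)_i^{q_0}-z\,(Lx)_i^{q_0}.
\]
The map $\Phi$ is a contraction of $(zF[[z]])^{m\nu}$ for the $z$-adic metric. Hence $y$ is the $z$-adic limit of the iterates $\Phi^j(0)$.

The set of vectors whose entries have norm at most $\eta$ is $z$-adically closed and contains $0$. It is also stable under $\Phi$. Indeed, by \eqref{eq:size}, on this set the three terms of $\Phi(y)_i$ have norms at most
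\[
\eta^q\leq\eta,\qquad |u|\,\eta^{q_0}=\eta,\qquad
\xi\,|u|^{q_0/(q-q_0)}=|u|^{-2\eps_q+1/(q_1-1)}=\eta .
\]
Therefore $\|y_i\|\leq\eta$ for all $i$, and $\theta(x_i)=x_i+y_i$ has finite norm.

\emph{Step 2: $\theta$ preserves absolute values.}
Let $S$ be the ring generated over $\vF_q[u]$ by the coordinates. By Step 1, the formula $|f|'=\|\theta(f)\|$ defines an absolute value on $S$, and it extends to the fraction field $F$. Looking at the constant term of $\theta(f)$, we get $|f|'\geq|f|$ on $S$. Equality holds on $\vF_q[u]$, since $|u|'=|u|>1$.

Every element of $F$ is the quotient of an element of $S$ by an element of $\vF_q[u]$. Thus $|f|'\geq|f|$ on all of $F$. Applying this to $1/f$ gives $|f|'=|f|$.

\emph{Step 3: the divisor of $du$.}
For nonzero $f\in S$, the coefficient of $z$ in $\theta(f)$ now satisfies $|df/du|\,\xi\leq|f|$, that is,
\[
\Big|\frac1f\,\frac{df}{du}\Big|\leq|u|^{2\eps_q}.
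\]
The logarithmic derivative of a quotient is the difference of the logarithmic derivatives, so this holds for all $f\in F^*$. Take for $f$ a uniformizer $t$ at $P$. Since $v_P(u)=-e$, we obtain $v_P(du/dt)\leq2\eps_qe-1$. By (i), the divisor of $du$ is supported on the poles of $u$. Hence
\[
2g_F-2\leq\sum_{P\mid\infty}(2\eps_qe-1)\deg P<2\eps_q\,n_m .
\]
\end{IEEEproof}

\subsection{Proofs of the main theorems}
\begin{IEEEproof}[Proof of Theorem \ref{th:lrc}]
The first statement is the case of the second in which $C_0$ is the single parity check code of length $r+1$. To prove the second, let $s\geq1$ and $m=N^{2s}$. By Theorem \ref{th:fields}(ii), $\Gal(F_m/\vF_q(u))$ has a cyclic subgroup of order $m$. For $0\leq j\leq s$, let $K_j$ be the fixed field of its subgroup of order $N^j$, and put
\[
n^{(j)}=[K_j:\vF_q(u)]=n_m/N^j\geq N^s,\qquad \gamma_j=\frac{g_{K_j}-1}{n^{(j)}} .
\]
Each extension $K_j/K_{j+1}$ is cyclic of degree $N$. If $\mathfrak d_j$ is the degree of its different, then \eqref{eq:hurwitz} gives
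\[
\gamma_j-\gamma_{j+1}=\frac{\mathfrak d_j}{2n^{(j)}}\geq0 .
\]
We have $\gamma_0<\eps_q\leq1$ by Theorem \ref{th:fields}(iv), and $\gamma_s\geq-1$. So there is a $j<s$ with $\mathfrak d_j/(2n^{(j)})\leq2/s$, and moreover $\gamma_j<\eps_q$.

Apply Construction \ref{con:code} to $K_j/K_{j+1}$, with the constant checks $C_0^\perp$ and with all the places above $u=0$. By Theorem \ref{th:fields}(i), the length is $n=n^{(j)}\geq N^s$. By Proposition \ref{pr:param}, the minimum distance is at least $\delta n$, and
\[
\frac kn\geq\frac\kappa N(1-\delta-\eps_q)-\frac2s-\frac N{N^s}.
\]
Now let $s\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:hlrc}]
The upper bound was proved in Section \ref{sec:singleton}. For the lower bound, let $m$ be a multiple of $N$ and put $F=F_m$. Let $G$ be a cyclic subgroup of $\Gal(F/\vF_q(u))$ of order $N$, and let $E$ be its fixed field. The $n_m$ places of $F$ above $u=0$ form $n_m/N$ totally split fibres of $F/E$. Put $M=(N-1)M_0$. By Theorem \ref{th:fields}(iii) and Lemma \ref{lm:different},
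\begin{equation}\label{eq:error}
\mathfrak d/2+\deg M\leq\frac{2N}{q-q_0}\,n_m .
\end{equation}

We choose the functions $w_{i,j}\in\cL(M)$ at random, in such a way that each fibre fails to be good with probability at most $\beta$.
\begin{itemize}
\item If $\lambda_h\leq N_1$, take $x$ uniformly in $\cL(M_0)$ and put $w_{i,j}=x^{\lambda_{i-1}+j-1}$. The exponents are smaller than $N$, so these functions lie in $\cL(M)$. Since $\cL(M_0)$ separates the places above $u=0$, the function $x$ takes the same value at two given places with probability $1/q$. Now apply Lemma \ref{lm:good}(b).
\item Otherwise, take the $w_{i,j}$ independently and uniformly in $\cL(M)$. For places $P\neq P'$ in a fibre, some element of $\cL(M_0)$ is $1$ at $P$ and $0$ at $P'$. Products of $N-1$ such functions show that evaluation on the fibre maps $\cL(M)$ onto $\vF_q^N$. The restrictions of the $w_{i,j}$ to the fibre are therefore independent and uniform, and Lemma \ref{lm:good}(a) applies.
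\end{itemize}

By averaging, for some choice of the $w_{i,j}$ the good fibres contain $n\geq(1-\beta)n_m$ places. Apply Construction \ref{con:code} to these fibres, with the nested traces of Subsection \ref{sec:locality}. The result is an $\cH$-code of minimum distance at least $\delta n$. By Proposition \ref{pr:param} with $\kappa=k_h$, Theorem \ref{th:fields}(iv) and \eqref{eq:error},
\[
k\geq\rho(1-\delta)n-\Big(\rho\,\eps_q+\frac{2N}{q-q_0}\Big)n_m-N .
\]
Divide by $n$ and let $m\to\infty$, noting that $n_m\geq m$.
\end{IEEEproof}

\section{Some choices of parameters}\label{sec:practical}

Take byte symbols, so $q=256$, with locality $r=6$ and $\delta=1/2$. The Singleton bound is $0.429$, and Theorem \ref{th:lrc} gives rate $0.371$. The Gilbert--Varshamov bound is numerically $0.364$, and \cite{MX} gives $0.300$. The asymptotic constructions of \cite{BTV,LMX} do not allow locality sets of size $7$ over this field. The largest smaller locality available in \cite{LMX} is $r=4$, with rate $0.337$. Over the non-square field $\vF_{2^{13}}$, with the same $r$ and $\delta$, we obtain $0.418$, against $0.347$ from \cite{MX}.

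For a hierarchical example, take $\cH=(7,1;35,3)$, so that one erasure is repaired within $7$ nodes and three erasures within $35$ nodes. Here $k_2=28$ and $\rho=4/5$. Let $q=2^{16}$, and note that $7$ divides none of $q-1$, $q$ and $q+1$. Theorem \ref{th:hlrc} determines the optimal rate to within $0.0043$ for every $\delta$:
\[
\tfrac45(1-\delta)-0.0043\leq R_q(\cH,\delta)\leq\tfrac45(1-\delta).
\]

Theorem \ref{th:lrc} also gives codes with several disjoint recovery sets. If $r_1+1,\dots,r_t+1$ are pairwise coprime, then the product of the single parity check codes of these lengths is cyclic. We obtain codes in which every symbol has disjoint recovery sets of sizes $r_1,\dots,r_t$, and whose asymptotic rate is at least $(1-\delta-\eps_q)\prod_i\frac{r_i}{r_i+1}$.

\begin{remark}\label{rem:alphabet}
If nonlinear codes are allowed, a standard averaging argument extends the results to an alphabet $\Sigma$ of any size $Q$. Let $q$ be the least square of a prime with $q\geq Q$. Every interval $[X-X^{0.525},X]$ with $X$ large contains a prime \cite{BHP}, so $q/Q=1+O(Q^{-0.2375})$. View $\Sigma$ as a subset of $\vF_q$. Some coset of an $[n,k]$ $\cH$-code meets $\Sigma^n$ in at least $q^k(Q/q)^n$ words, and this intersection keeps the minimum distance and the local recovery properties. For fixed $\cH$, Theorem \ref{th:hlrc} therefore gives asymptotic rate at least $\rho(1-\delta)-O(Q^{-0.2375})$ over every large alphabet.
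\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbes and T.~Saito, ``Ramification of local fields with imperfect residue fields,'' \emph{Amer. J. Math.}, vol.~124, 2002.

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol.~83, 2001.

\bibitem{BBV} S.~Ballentine, A.~Barg, and S.~Vl\u{a}du\c{t}, ``Codes with hierarchical locality from covering maps of curves,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{BTV} A.~Barg, I.~Tamo, and S.~Vl\u{a}du\c{t}, ``Locally recoverable codes on algebraic curves,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{BBGSgal} A.~Bassa, P.~Beelen, A.~Garcia, and H.~Stichtenoth, ``Galois towers over non-prime finite fields,'' \emph{Acta Arith.}, vol.~164, 2014.

\bibitem{BBGS} A.~Bassa, P.~Beelen, A.~Garcia, and H.~Stichtenoth, ``Towers of function fields over non-prime finite fields,'' \emph{Mosc. Math. J.}, vol.~15, 2015.

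\bibitem{DV} V.~G. Drinfeld and S.~G. Vl\u{a}du\c{t}, ``Number of points of an algebraic curve,'' \emph{Funct. Anal. Appl.}, vol.~17, 1983.

\bibitem{DMP} A.~Dukes, G.~Micheli, and V.~Pallozzi Lavorante, ``Optimal locally recoverable codes with hierarchy from nested $F$-adic expansions,'' arXiv:2207.10383, 2022.

\bibitem{Fon} J.-M. Fontaine, ``Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbb Z$,'' \emph{Invent. Math.}, vol.~81, 1985.

\bibitem{GHSY} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Iha} Y.~Ihara, ``Some remarks on the number of rational points of algebraic curves over finite fields,'' \emph{J. Fac. Sci. Univ. Tokyo}, vol.~28, 1981.

\bibitem{LMX} X.~Li, L.~Ma, and C.~Xing, ``Construction of asymptotically good locally repairable codes via automorphism groups of function fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

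\bibitem{MX} L.~Ma and C.~Xing, ``Constructive asymptotic bounds of locally repairable codes via function fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1908.01471.

\bibitem{Mic} G.~Micheli, ``Constructions of locally recoverable codes which are optimal,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{SAK} B.~Sasidharan, G.~K. Agarwal, and P.~V. Kumar, ``Codes with hierarchical locality,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{Sti06} H.~Stichtenoth, ``Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\bibitem{TB} I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{TBF} I.~Tamo, A.~Barg, and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

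\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and T.~Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, 1982.

\end{thebibliography}
\end{document}
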